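\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frb}{\mathfrak b}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
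\newcommand{\Ex}{\mathbf E}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Quantization of the Corner Structure of GR]{Unitary Quantization of the
Corner Structure of Four-Dimensional General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the Poisson structure of Lorentz and tangential diffeomorphism
charges on a spacelike corner of Palatini--Cartan gravity, without
discretization or symmetry reduction. For each value of the total area we
construct an irreducible unitary representation of the corner group, with
semiclassical states for all corner fields of that area. The area operators
belong to the centre of the algebra of Lorentz currents and come from an
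everywhere positive density. The area of a proper subregion has absolutely
continuous spectrum. The same holds for the corner group of the metric
formalism. The main step is the construction of a principal series for the
group $C^\infty(\Gamma,\SL_2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our aim is to quantize the Poisson structure carried by a spacelike corner
$\Gamma$ of four-dimensional gravity, keeping all the modes of the fields and
keeping the area element nondegenerate.

The states of a spatial region should carry a representation of an algebra
attached to the surface that bounds it. Canepa and Cattaneo \cite{CC22} derived
the classical version of this algebra in the coframe formalism. In their
\emph{tangent theory}, where diffeomorphisms do not move the corner, they find a
Poisson submanifold of the dual of the Lie algebra of the corner group
\[
C^\infty(\Gamma,\SL(2,\bbC))\rtimes\Diff(\Gamma).
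\]
They quantize it for uniform fields on a sphere. The metric formalism leads to
the same group with $\SL(2,\bbR)$ in place of $\SL(2,\bbC)$ \cite{DF16}. In both
cases the area density is a Casimir of the currents, and it is positive at every
point of $\Gamma$.

The difficulty is to keep this last property in a unitary representation.
Representations built on configurations of points, as in \cite{VGG75} or in loop
quantum gravity, concentrate the area on punctures. The representations of
current groups in \cite{VGG73} are built from a neighbourhood of the trivial
representation, whereas positive area calls for the principal series. Donnelly,
Freidel, Moosavian and Speranza analysed the coadjoint orbits of positive area
\cite{DFMS21} and approached their quantization by replacing the algebra with
finite matrices \cite{DFMS23}. Corners reduced to a point are treated in
\cite{CKV24}, and corners of four-dimensional $BF$ theory in \cite{CCFL26}. We
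know of no earlier irreducible unitary quantization of the sector of positive
area in the continuum.

Our main result, Theorem~\ref{t:main}, provides one for both groups and for every
closed oriented surface. There is an irreducible representation $U_A$ for each
total area $A>0$, and different areas give inequivalent representations. Every
classical corner field of area $A$ is a semiclassical limit of states. The local
area operators are functions of the quantum currents, as they are classically.
They come from a positive density of any prescribed finite smoothness, and their
spectrum is continuous.

In Section~\ref{s:prelim} we recall the classical structure and polarize it by
one of the null normals of $\Gamma$. Wave functions then depend on a map from
$\Gamma$ to the celestial sphere. This requires a measure on such maps that is
quasi-invariant under point-dependent boosts. In Section~\ref{s:measures} we
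obtain it, together with a measure on diffeomorphisms, from infinite products of
random transformations of increasing frequency.

Section~\ref{s:principal} is the core of the paper. We show there that the
resulting representations of the current group are irreducible and that
different area densities give inequivalent ones. The density enters only through
a phase, so this second point amounts to proving that the phase cannot be
absorbed into the wave functions. Our measure contains a random walk of boosts
for this purpose. In Section~\ref{s:quant} we add the diffeomorphisms and prove
the main theorem.

Corner symmetries have been used to argue that area is discrete in the presence
of a Holst term \cite{FGP20}. In Section~\ref{s:holst} we show that in our
representations this term quantizes the total area only. Unitarity of the
Lorentz and diffeomorphism charges therefore does not by itself make local areas
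discrete. Diffeomorphisms that move the corner, for which a Poisson structure is
given in \cite{CFT26}, are not considered here.

\section{Preliminaries and relevant constructions}\label{s:prelim}

\begin{remark}
The sources of our methods are as follows. Quasi-invariant measures on
diffeomorphisms of finite smoothness are due to Shavgulidze \cite{Sh97}; see
\cite{Sh01} for their use in representation theory and \cite{Dr97} for loop
groups. We use a different construction, which combines a Nash--Moser iteration
with Cameron--Martin shifts. Proving irreducibility by recovering multiplication
operators from the group is the strategy of Kosyak's work on Ismagilov's
conjecture \cite{Ko18}. The representations are modelled on those of
Gelfand--Naimark and Mackey.
\end{remark}

\subsection{The classical corner structure}
Let $\Gamma$ be a closed, connected, oriented surface. Let $\bbK$ be $\bbC$ or
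$\bbR$, let $G=\SL(2,\bbK)$ with Lie algebra $\frg$, and let $\bbP$ be the
projective line over $\bbK$ with its round metric. We write $Y\cdot z$ for the
value at $z\in\bbP$ of the vector field generated by $Y\in\frg$. We denote by
$\calK$ and $\calK^K$ the identity components of $C^\infty(\Gamma,G)$ and
$C^K(\Gamma,G)$, and call their elements \emph{currents}. The \emph{corner
group} is
\[
\calG=\calK\rtimes\Diff_0(\Gamma).
\]
Its Lie algebra consists of the pairs $a=(\varphi,X)$ of a $\frg$-valued
function and a vector field.

The tangent theory of \cite{CC22}, in its second polarization, has fields
$(E,P)$ with $\Pf(E)=0$, and charges $J_\varphi=\int\varphi E$ and
$F_X=\int\iota_XP$ whose brackets are those of an Atiyah algebroid. The
underlying bundle $T\Gamma\oplus\bbR^2$ is trivial. With the trivial reference
connection, the charges therefore represent the Lie algebra of $\calG$ for
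$\bbK=\bbC$.

On a spacelike corner $E=\frac12ee$ for a spacelike coframe $e$. Then $\varphi E$
is the area density $\rho$ times the boost component of $\varphi$ in the plane
orthogonal to $e$. In $\mathfrak{so}(3,1)\simeq\frg$, the unit boost of this
plane is $\Theta/2$ with $\Theta^2=1$, and the eigenlines of $\Theta$ are the two
null normals. The charge of $a$ is thus
\begin{equation}\label{e:charge}
H_a=J_\varphi+F_X=\int_\Gamma\big(\rho\,\re\tr(\Theta\varphi)+\iota_XP\big).
\end{equation}
For $\bbK=\bbR$ these are, up to normalization, the charges of positive area of
\cite{DF16,DFMS21}.

\begin{definition}
Fix a smooth map $z_0\colon\Gamma\to\bbP$. For $A>0$, the space $\calP_A$
consists of the smooth triples $(\rho,\Theta,P)$ where $\rho$ is a positive
density of integral $A$, the map $\Theta\colon\Gamma\to\frg$ satisfies
$\Theta^2=1$ with $\ker(\Theta-1)$ homotopic to $z_0$, and $P$ is a covector
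density.
\end{definition}

The map $z_0$ only selects a connected component. We do not impose the auxiliary
open condition $E\epsilon_m\epsilon_n\ne0$ of \cite{CC22}, which is not Lorentz
invariant.

\subsection{Quasi-invariant measures}
We write $h\mu$ for the image of a measure $\mu$ under $h$, and
$d(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$. A measure is \emph{quasi-invariant} if the
group preserves its null sets. It is \emph{ergodic} if a Borel function that is
almost everywhere invariant under each group element is almost everywhere
constant.

\begin{lemma}\label{l:mix}
Let a Polish group $H$ act continuously on a Polish space $S$, and let
$(\omega_n)_{n>n_0}$ be independent random variables. Let $\gamma_n\in H$ be a
function of $\omega_n$, and let $\zeta_m\in S$, for $m\ge n_0$, be a function of
$(\omega_n)_{n>m}$ with law $\mu_m$. Assume that
$\zeta_{m-1}=\gamma_m\zeta_m$, and that there are numbers $\delta_m\to0$ and
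neighbourhoods $V_m$ of $1$ with
\[
d(r\mu_m,\mu_m)\le\delta_m\qquad\text{for all }r\in V_m.
\]
Take further independent variables $h_0$ and $M$ whose laws are concentrated on,
and charge every point of, a countable dense subset of $H$ and the set
$\{n_0,n_0+1,\dots\}$, respectively. Then the law $\mu$ of $h_0\zeta_M$ is
quasi-invariant and ergodic, and $\mu_m\ll\mu$ for all $m$.
\end{lemma}

\begin{proof}
Let $\mu(B)=0$. Given $h\in H$ and $n$, choose a value $h'$ of $h_0$ with
$h'^{-1}h\in V_n$. Then $h\mu_n(B)\le h'\mu_n(B)+\delta_n=\delta_n$. For $n>m$
the measure $h\mu_m$ is an average of translates of $\mu_n$, so
$h\mu_m(B)\le\delta_n$. Letting $n\to\infty$ gives $h\mu_m\ll\mu$ for all $h$ and
$m$, and hence quasi-invariance.

Let $F$ be almost everywhere invariant. Since $\mu_m\ll\mu$ and $\gamma_m$ is
independent of $\zeta_m$, Fubini's theorem gives $F(\zeta_{m-1})=F(\zeta_m)$
almost surely. By Kolmogorov's zero--one law this common value is constant. It
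equals $F(h_0\zeta_M)$ almost surely.
\end{proof}

\subsection{Induced representations of the currents}\label{s:induced}
Let $Z$ be the component of $z_0$ in $C^0(\Gamma,\bbP)$, and let
$L\subset\Gamma\times\bbK^2$ be the line bundle defined by $z_0$. Let
$\widetilde Z$ be the space of continuous, fibrewise injective linear maps
$\sigma\colon L\to\bbK^2$ whose image $[\sigma]$ lies in $Z$. This is a locally
trivial principal bundle over $Z$ with group $C^0(\Gamma,\bbK^\times)$.

A continuous unitary character $\chi$ of this group \emph{has density}
$\varrho$, a continuous $\bbK$-valued density, if
\begin{equation}\label{e:char}
\chi(e^\beta)=\exp\Big(2i\re\int_\Gamma\varrho\beta\Big)
\qquad\text{for all }\beta\in C^0(\Gamma,\bbK).
\end{equation}
For real $\varrho$ we always take
$\chi(\lambda)=\exp(2i\int\varrho\log|\lambda|)$.

\begin{definition}
Let $\mu$ be a probability measure on $Z$ that is quasi-invariant under
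$\calK^K$. Let $\calH_\chi$ be the Hilbert space of Borel functions on
$\widetilde Z$ with $\Psi(\sigma\lambda)=\chi(\lambda)\Psi(\sigma)$ and
$\int|\Psi|^2\dd\mu<\infty$. The \emph{principal series} on $\mu$ is
\[
(\pi_\chi(h)\Psi)(\sigma)=
\Big(\frac{\dd(h\mu)}{\dd\mu}([\sigma])\Big)^{1/2}\Psi(h^{-1}\sigma).
\]
\end{definition}

For $\varrho=\rho/\hbar$, this is what the orbit method prescribes for the
coadjoint orbit of $\calK$ with area density $\rho$, polarized by the null normal
$\ker(\Theta-1)$.

Radon--Nikodym derivatives can be chosen jointly measurable, and Borel
homomorphisms between Polish groups are continuous \cite[Theorem~9.10]{Ke95}.
Hence $\pi_\chi$ is strongly continuous, and so is the representation on
$L^2(S,\mu)$ in the setting of Lemma~\ref{l:mix}. In particular, intertwiners and
ergodicity do not change when we pass to a dense subgroup.

Using countably many small balls with null boundaries, choose a Borel section of
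$\widetilde Z\to Z$ that is continuous on an open set of full measure. It
identifies every $\calH_\chi$ with $L^2(Z,\mu)$. Then $\pi_\chi(h)$ differs from
$\pi_1(h)$ by a phase factor, which tends to $1$ almost everywhere when $h\to1$
uniformly.

\section{Measures on the corner fields}\label{s:measures}

\subsection{Random products}\label{s:products}
We treat currents and diffeomorphisms together. Fix a Riemannian metric on
$\Gamma$, and let $u$ denote a section of $\Gamma\times\frg$ or of $T\Gamma$. We
put $\Exp(u)(x)=e^{u(x)}$ in the first case and $\Exp(u)(x)=\exp_xu(x)$ in the
second. We write $\|u\|_k$ for the $C^k$ norm. Fix an integer $s\ge30$ and set
\[
K=12s,\qquad N_n=2^{(3/2)^n},\qquad \eps_n=N_n^{-s}.
\]
Thus $N_{n+1}=N_n^{3/2}$, and $e^{Cn^2}=N_n^{o(1)}$ for every $C$. We only use
stages $n>n_0$, where $n_0$ is large enough to absorb constants.

Let $p_n$ be the spectral projection of the connection Laplacian on the
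eigenvalues at most $N_n^2$. Weyl's law and the Sobolev embedding give
\begin{equation}\label{e:smoothing}
\operatorname{rank}p_n\le CN_n^2,\qquad
\|p_nu\|_k\le CN_n^{k+2}\|u\|_{L^2},\qquad
\|u-p_nu\|_0\le CN_n^{2-K}\|u\|_K.
\end{equation}
Let $\Xi_n$ be independent standard Gaussian vectors in the ranges of the $p_n$.
A \emph{sequence of weights} is a sequence of smooth bundle automorphisms $W_n$
with $\|W_n^{\pm1}\|_K\le e^{3n^2}$. We put
\[
\xi_n=\eps_nW_n\Xi_n\quad\text{if }\|\Xi_n\|_{L^2}\le N_n^2,
\qquad \xi_n=0\quad\text{otherwise}.
\]
By \eqref{e:smoothing} and Markov's inequality,
\begin{equation}\label{e:xi}
\|\xi_n\|_k\le N_n^{k+5-s}\quad(k\le K),\qquad
\Pr\big(\|\Xi_n\|_{L^2}>N_n^2-1\big)\le N_n^{-1}.
\end{equation}
The $\xi_n$ are summable in $C^{s-6}$. Hence the products
\[
T_m=\Exp(\xi_{m+1})\Exp(\xi_{m+2})\cdots
\]
converge in $C^{s-7}$ and tend to the identity as $m\to\infty$. Finally, let
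\[
\calU_n=\{u\ :\ \|u\|_1\le N_{n+1}^{-s-1},\ \|u\|_K\le N_n^K\}.
\]
The following lemma, proved in Appendix~\ref{a:step}, moves a small
transformation past one factor at the price of shifting $\Xi_n$.

\begin{lemma}\label{l:step}
Let $\|u\|_1\le N_n^{2-s}$ and $\|u\|_K\le N_n^{5K/6}$, and put
$\eta=\eps_n^{-1}p_n(W_n^{-1}u)$. Then
\[
\Exp(u)\Exp(\xi_n)=\Exp(\xi_n+\eps_nW_n\eta)\Exp(u')
\qquad\text{with }u'\in\calU_n.
\]
\end{lemma}

\begin{proposition}\label{p:tv}
For every sequence of weights and every $u\in\calU_m$, the laws of $\Exp(u)T_m$
and $T_m$ are at distance at most $\delta_m=2\sum_{n>m}N_n^{-1/2}$.
\end{proposition}

\begin{proof}
An element of $\calU_{n-1}$ satisfies the hypotheses of Lemma~\ref{l:step}, and
for it $\|\eta\|_{L^2}\le N_n^{-1/2}$. Starting from $u_m=u$, we thus obtain
$u_n\in\calU_n$ and shifts $\eta_n$ for all $n>m$. Since $u_n\to0$ uniformly,
\[
\Exp(u)T_m=\prod_{n>m}\Exp(\xi_n+\eps_nW_n\eta_n).
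\]
By \eqref{e:xi}, outside an event of probability at most $\sum_{n>m}N_n^{-1}$ the
right hand side is $T_m$ evaluated on the sequence $\Xi_n'=\Xi_n+\eta_n$.

The shift $\eta_n$ depends only on the earlier $\Xi_l$, which are determined
recursively by the earlier $\Xi'_l$. Given these, $\Xi_n'$ is Gaussian with mean
$\eta_n$ and unit covariance. Its conditional law is therefore within
$\|\eta_n\|_{L^2}$ of the standard one. Summing over the stages, the laws of
$(\Xi_n')$ and $(\Xi_n)$ are within $\sum_{n>m}N_n^{-1/2}$.
\end{proof}

\subsection{Diffeomorphisms}\label{s:diffeos}
Fix an integer $k\ge360$, and let $\calD$ be the identity component of the group
of $C^k$ diffeomorphisms. Take $s=k+7$, $W_n=1$, $\gamma_n=\Exp(\xi_n)$ and
$\zeta_m=T_m$. Proposition~\ref{p:tv} and Lemma~\ref{l:mix} give a probability
measure $\nu$ on $\calD$. It is quasi-invariant and ergodic under left
composition with the identity component of the $C^{12(k+7)}$ diffeomorphisms, and
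hence with $\Diff_0(\Gamma)$. As $T_m\to1$, its support contains
$\Diff_0(\Gamma)$.

\subsection{Null normals}\label{s:normals}
From now on $s=30$ and $K=360$. We choose the following data:
\begin{itemize}
\item a dense sequence of points $x_j\in\Gamma$;
\item smooth functions $v_n\colon\Gamma\to(0,1)$, periodic in $n$, which together
separate points;
\item smooth functions $\beta_n\colon\Gamma\to\bbK$ with $|\beta_n|\le1$ and
$\|\beta_n\|_K\le n$, such that $\beta_n(x_j)=0$ for each $j$ and all large $n$,
and such that every continuous $\beta$ with $|\beta|\le1$ is the $L^1$ limit of
a subsequence.
\end{itemize}
To obtain the $\beta_n$, list a dense set of smooth functions in the unit ball of
$C^0$, repeating each one infinitely often. Cut off the $i$th entry near
$x_1,\dots,x_i$ on a set of measure at most $1/i$. Then place the results at
sufficiently sparse stages, and put $\beta_n=0$ at the others.

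Let $\Theta_0(x)\in\frg$ be the Hermitian involution with $+1$ eigenline
$z_0(x)$, and let $\frb(x)\subset\frg$ be the stabilizer of $z_0(x)$. The weight
$W_n$ acts as
\[
e^{2n^2}\ \text{ on }\frb,\qquad e^{n^2v_n}\ \text{ on }\frb^\perp.
\]
With independent fair coins $c_n\in\{0,1\}$, define
\[
b_n=\exp(c_n\beta_n\Theta_0),\qquad\gamma_n=b_n\Exp(\xi_n),\qquad
T_m'=\prod_{n>m}\Exp\big(\Ad(b_{m+1}\cdots b_n)\xi_n\big).
\]
The $b_n$ commute, and $\Ad(b_{m+1}\cdots b_n)W_n$ is again a sequence of
weights. For fixed coins, $T_m'$ is therefore a product of the type considered in
Section~\ref{s:products}.

Let $\sigma_m\in\widetilde Z$ be the restriction of $T_m'$ to $L$, and put
$\zeta_m=[\sigma_m]=T_m'z_0$. From $T'_{m-1}=\gamma_mT'_mb_m^{-1}$ we get
\begin{equation}\label{e:recursion}
\sigma_{m-1}=\gamma_m\,\sigma_m\,e^{-c_m\beta_m},\qquad
\zeta_{m-1}=\gamma_m\zeta_m.
\end{equation}
Proposition~\ref{p:tv}, averaged over the coins, verifies the hypothesis of
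Lemma~\ref{l:mix} for $H=\calK^K$ and $\omega_n=(c_n,\Xi_n)$. We take $h_0$
smooth, and let $\mu$ be the law of
\[
z=h_0\zeta_M.
\]
It is quasi-invariant and ergodic. Its support contains $\calK z_0$, which by
homotopy lifting is the set of all smooth elements of $Z$.

\section{Principal series of the Lorentz currents}\label{s:principal}
From now on $\pi_\chi$ is built on the measure $\mu$ of
Section~\ref{s:normals}.

\begin{theorem}\label{t:principal}
The representation $\pi_\chi$ of $\calK$ is irreducible. If $\chi$ and $\chi'$
have different densities, then $\pi_\chi$ and $\pi_{\chi'}$ are inequivalent.
\end{theorem}

Before the proof we introduce a family of currents that read off the value of
$z$ at a point.

\subsection{Test currents}
Fix a real $\psi\in C_c^\infty(\bbR^2)$ of unit $L^2$ norm whose moments of order
less than $K$ vanish. Let $\kappa$ be a $C^K$ chart centred at a point $x$, let
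$Y\in\frg$, and let $1\le\tau_n=O(e^{n^2})$. For large $n$ define
\begin{equation}\label{e:test}
\lambda_n=N_n^{5/6},\qquad\psi_n=\psi(\lambda_n\kappa),\qquad
h_n=\exp(\tau_n\lambda_n\eps_n\psi_nY).
\end{equation}
When $M<n$ we can isolate the $n$th Gaussian factor:
\[
z=G_n\Exp(\xi_n)\zeta_n,\qquad G_n=h_0\gamma_{M+1}\cdots\gamma_{n-1}b_n.
\]
Here $G_n$ is $h_0$ times a partial product of $T_M'$ times $b_{M+1}\cdots b_n$.
Let $a_n$ be the factor by which $G_n(x)$ stretches the tangent space of $\bbP$
at $z_0(x)$. Then $\log a_n=O(n)$. If $x$ is one of the $x_j$, then $G_n(x)$
converges, so $a_n$ has a limit $a_\infty\in(0,\infty)$. The ratio
\[
R_n=\frac{\tau_n\,|Y\cdot z(x)|}{a_n\,e^{n^2v_n(x)}}
\]
compares the displacement caused by $h_n$ with the fluctuation of $z$ at the same
scale. The next lemma is proved in Appendix~\ref{a:test}.

\begin{lemma}\label{l:test}
Suppose that along a subsequence $R_n\to R\in[0,\infty]$ almost surely and
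$\pi_1(h_n)$ converges weakly. Then the limit is the multiplication by a function
$w\colon Z\to[0,1]$, it is also the weak limit of $\pi_\chi(h_n)$ for every
$\chi$, and almost surely
\[
1-CR\le w(z)\le C/R.
\]
The constant $C$ does not depend on $Y$ or on $(\tau_n)$.
\end{lemma}

\subsection{Irreducibility and inequivalence}

\begin{proof}[Proof of Theorem~\ref{t:principal}]
\emph{Step 1: the limits $w$ generate $L^\infty(Z,\mu)$.} Fix $x=x_j$ and a chart
there. For $q$ in a countable dense subset of $\bbP$, let $Y_q$ be a nilpotent
matrix of unit norm with kernel $q$. Then $|Y_q\cdot q'|$ is uniformly comparable
to $\operatorname{dist}(q,q')^2$. For a positive integer $\tau$, take $Y=Y_q$ and
$\tau_n=\tau e^{n^2v_n(x)}$. Passing to a weakly convergent subsequence,
Lemma~\ref{l:test} gives a function $w_{\tau,q}$ with
\[
R=\tau\,a_\infty^{-1}\,|Y_q\cdot z(x)|.
\]
Let $q_\tau$ be the first $q$, in a fixed enumeration, with
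$w_{\tau,q}(z)\ge\frac12$. Almost surely it exists by the lower bound, and
$q_\tau\to z(x)$ as $\tau\to\infty$ by the upper bound. Up to null sets, $z(x_j)$
is thus a measurable function of the $w_{\tau,q}$. The evaluations at the $x_j$
generate the Borel sets of $Z$, which proves the claim.

\emph{Step 2: irreducibility.} An intertwiner from $\pi_\chi$ to $\pi_{\chi'}$
commutes with all the limits $w$, and hence with $L^\infty(Z,\mu)$. It is
therefore the multiplication by a bounded Borel function $t$ on $\widetilde Z$.
With $\vartheta=\chi'/\chi$, we have
\[
t(\sigma\lambda)=\vartheta(\lambda)t(\sigma),\qquad
t(h\sigma)=t(\sigma)\quad\text{for each $h$ and almost every }[\sigma].
\]
By ergodicity $|t|$ is constant. If $\chi=\chi'$, then $t$ descends to $Z$ and is
itself constant. So $\pi_\chi$ is irreducible.

\emph{Step 3: inequivalence.} Suppose that $|t|=1$, and let $\varrho,\varrho'$ be
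the densities. Put $\Phi_m=t(\sigma_m)$ and $\vartheta_m=\vartheta(e^{\beta_m})$.
Since $\mu_m\ll\mu$ and $\omega_m$ is independent of $\sigma_m$, equation
\eqref{e:recursion} and Fubini's theorem give
\begin{equation}\label{e:Phi}
\Phi_{m-1}=\vartheta_m^{-c_m}\,\Phi_m\qquad\text{almost surely}.
\end{equation}
Thus $\Phi_{n_0}/\Phi_m$ is a phase that depends only on the stages up to $m$,
while $\Phi_m$ is independent of them. The conditional expectation of
$\Phi_{n_0}$ given these stages therefore has modulus $|\Ex\Phi_m|$. By
martingale convergence, $|\Ex\Phi_m|\to|\Phi_{n_0}|=1$. On the other hand,
\eqref{e:Phi} gives
\[
|\Ex\Phi_{m-1}|=\tfrac12|1+\vartheta_m|\,|\Ex\Phi_m|.
\]
Hence $\vartheta_m\to1$. By the choice of the $\beta_n$, we get
$\exp(2i\re\int(\varrho'-\varrho)\beta)=1$ for all continuous $\beta$ with
$|\beta|\le1$. This forces $\varrho'=\varrho$.
\end{proof}

The functions $v_n$ allow the representation to distinguish the points of
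$\Gamma$.

\begin{lemma}\label{l:mark}
Let $v$ be one of the functions $v_n$, and let $\theta\in(0,1)$. In
\eqref{e:test} take any $x$ and $\kappa$, any $Y\ne0$, and
$\tau_n=e^{n^2\theta}$. Along the stages with $v_n=v$, the operators
$\pi_\chi(h_n)$ converge weakly to $1$ if $v(x)>\theta$ and to $0$ if
$v(x)<\theta$.
\end{lemma}

\begin{proof}
The law of $z(x)$ is quasi-invariant under $G$, so it has no atoms, and
$Y\cdot z(x)\ne0$ almost surely. Hence $\log R_n=n^2(\theta-v(x))+O(n)$. By
Lemma~\ref{l:test}, every weak limit point is $1$ in the first case and $0$ in
the second.
\end{proof}

\section{Quantization of the tangent theory}\label{s:quant}
Fix a smooth positive density $\rho_0$ of integral one. For $A,\hbar>0$, let
$\chi$ be the character with density $A\rho_0/\hbar$. On the separable Hilbert
space $L^2(\calD,\nu;\calH_\chi)$ we define, for $h\in\calK$ and
$\phi\in\Diff_0(\Gamma)$,
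\begin{align*}
(U_A(h)\Psi)(f)&=\pi_\chi(h\circ f)\,\Psi(f),\\
(U_A(\phi)\Psi)(f)&=\Big(\frac{\dd(\phi\nu)}{\dd\nu}(f)\Big)^{1/2}
\Psi(\phi^{-1}\circ f).
\end{align*}
We have $U_A(\phi)U_A(h)U_A(\phi)^{-1}=U_A(h\circ\phi^{-1})$, so $U_A$ is a
unitary representation of $\calG$. It is strongly continuous, already for the
$C^{12(k+7)}$ topology. The quantum charges are the self-adjoint operators
$\widehat H_a$ defined by $U_A(\exp ta)=\exp(-it\widehat H_a/\hbar)$.

The change of variables $z\mapsto z\circ f^{-1}$ identifies the fibre
$h\mapsto\pi_\chi(h\circ f)$ with the principal series, on the transported
measure, of density $\rho_f/\hbar$. Here
\[
\rho_f=A\,f_*\rho_0
\]
is an everywhere positive density of class $C^{k-1}$. By
Theorem~\ref{t:principal}, no other density gives an equivalent representation on
that measure. Accordingly, the \emph{area operator} $\widehat A(D)$ of a Borel
set $D\subset\Gamma$ is the multiplication by $\int_D\rho_f$. It satisfies
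\[
\widehat A(\Gamma)=A,\qquad
U_A(\phi)\widehat A(D)U_A(\phi)^{-1}=\widehat A(\phi(D)).
\]

\begin{theorem}\label{t:main}
Let $\Gamma$ be a closed, connected, oriented surface, and let $\bbK$ be $\bbC$
or $\bbR$.
\begin{enumerate}
\item The representation $U_A$ of the corner group is irreducible. For fixed
$\hbar$ and $A\ne A'$, there is no nonzero intertwiner between $U_A$ and
$U_{A'}$, even after restriction to $\calK$.
\item The von Neumann algebra generated by $U_A(\calK)$ is
$L^\infty(\calD,\nu)\,\overline\otimes\,B(\calH_\chi)$. In particular, all the
area operators belong to its centre.
\item If $D$ is a compact subsurface with nonempty smooth boundary, then
$\widehat A(D)$ has purely absolutely continuous spectrum, equal to $[0,A]$.
\item For every $(\rho,\Theta,P)\in\calP_A$ there are unit vectors $\Psi_\hbar$
such that, as $\hbar\to0$,
\[
\big\|\big(e^{i\widehat H_a}-e^{iH_a(\rho,\Theta,P)}\big)\Psi_\hbar\big\|\to0,
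\qquad
\Big\|\Big(\widehat A(D)-\int_D\rho\Big)\Psi_\hbar\Big\|\to0,
\]
for all $a$ in the Lie algebra of $\calG$ and all Borel sets $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (2). Let $\kappa$ be a smooth chart centred at $y\in\Gamma$, and
let $h_n\in\calK$ be the corresponding currents of Lemma~\ref{l:mark}. Then
$h_n\circ f$ is the test current of the $C^K$ chart $\kappa\circ f$, which is
centred at $f^{-1}(y)$. For all but countably many $\theta$, the set
$\{f:v(f^{-1}(y))=\theta\}$ is $\nu$-null. For such $\theta$, Lemma~\ref{l:mark}
and dominated convergence give
\[
U_A(h_n)\longrightarrow \mathbf 1_{\{f\,:\,v(f^{-1}(y))>\theta\}}
\qquad\text{weakly, for every }A.
\]
Countably many of these sets separate the points of $\calD$, so they generate
$L^\infty(\calD,\nu)$.

An intertwiner between the restrictions of $U_A$ and $U_{A'}$ to $\calK$
therefore commutes with $L^\infty(\calD,\nu)$, and is a measurable field of
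operators $I(f)$. For almost every $f$, the operator $I(f)$ intertwines
$\pi_\chi(h\circ f)$ and $\pi_{\chi'}(h\circ f)$ for all $h$ in a countable dense
subset of $\calK$. Composition with $f$ is an automorphism of the topological
group $\calK^K$, so $I(f)$ intertwines $\pi_\chi$ and $\pi_{\chi'}$. By
Theorem~\ref{t:principal}, it is a scalar if $A=A'$ and zero otherwise. The
commutant of $U_A(\calK)$ is thus $L^\infty(\calD,\nu)$. This proves (2) and the
second statement of (1). A function of $f$ that also commutes with
$\Diff_0(\Gamma)$ is constant by ergodicity, which completes (1).

For (3), put $\alpha(f)=\int_D\rho_f$. This continuous function takes all the
values in $(0,A)$ on $\Diff_0(\Gamma)$, by Moser's theorem \cite{Mo65}. Since
$\Diff_0(\Gamma)$ lies in the support of $\nu$, the spectrum is $[0,A]$. Let
$\phi_t$ be the flow of a vector field that points strictly outwards along
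$\partial D$. For each $f$, the function
$t\mapsto\alpha(\phi_{-t}\circ f)=\int_{\phi_t(D)}\rho_f$ is $C^1$ with positive
derivative. If $B\subset\bbR$ is a Lebesgue null Borel set, this function lies in
$B$ only for a null set of $t$. By Fubini's theorem,
$\nu\{f:\alpha(\phi_{-t}\circ f)\in B\}=0$ for some $t$. Quasi-invariance then
gives $\nu(\alpha^{-1}(B))=0$.

For (4), Moser's theorem provides $f_*\in\Diff_0(\Gamma)$ with $\rho_{f_*}=\rho$.
Let $\Pi=\frac12(1+\Theta\circ f_*)$, let $z_*\in Z$ be its image, and let
$\sigma_*\in\widetilde Z$ be a lift of $z_*$. For $(f,[\sigma])$ near
$(f_*,z_*)$, the ratio $\Pi\sigma/\sigma_*$ lies in $C^0(\Gamma,\bbK^\times)$,
and we define the phase
\[
\Omega_\hbar(f,\sigma)=\chi(\Pi\sigma/\sigma_*)\,
\exp\Big(\frac i\hbar\int_\Gamma\iota_{\Exp^{-1}(f\circ f_*^{-1})}P\Big).
\]
The element $a=(\varphi,X)$ acts by $\dot f=X\circ f$ and
$\dot\sigma=(\varphi\circ f)\sigma$. The logarithmic derivative of $\Omega_\hbar$
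along $a$ is $i/\hbar$ times a continuous function of $(f,[\sigma])$ that does
not depend on $\hbar$. Since
\[
\Pi(\varphi\circ f_*)\sigma_*=\tfrac12\big(\tr(\Theta\varphi)\circ f_*\big)\sigma_*,
\]
the value of this function at $(f_*,z_*)$ is the charge \eqref{e:charge}.

The point $(f_*,z_*)$ lies in the support of $\nu\otimes\mu$. Let $u_j$ be the
normalized indicator function of the ball of radius $1/j$ around it, and let
$U_0$ be the representation with trivial character. Choose $j=j(\hbar)\to\infty$
so slowly that $\|U_0(g)u_j-u_j\|\le1/j$ whenever $g$ is within $\sqrt\hbar$ of
the identity in $C^{12(k+7)}$. Put $\Psi_\hbar=\Omega_\hbar u_j$. With
$g=\exp(\hbar a)$, we have
\[
e^{i\widehat H_a}\Psi_\hbar=U_A(g^{-1})\Psi_\hbar
=(\Omega_\hbar\circ g)\;U_0(g^{-1})u_j.
\]
On the support of $U_0(g^{-1})u_j$, the ratio $(\Omega_\hbar\circ g)/\Omega_\hbar$
tends uniformly to $e^{iH_a}$. Moreover $U_0(g^{-1})u_j-u_j\to0$, because
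$g^{-1}$ is within $O(\hbar)$ of the identity. This proves the first limit. The
second follows from the continuity of $f\mapsto\rho_f$.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} is an existence result. The measures involve choices, and we
do not classify the representations of $\calG$, nor all the semiclassical limits
of $U_A$. The constraint $\Pf(E)=0$ is solved before quantization, through
\eqref{e:charge}; we do not regularize a product of currents at coinciding
points. Note also that $\calP_A$ contains many symplectic leaves, which are
distinguished by vorticity invariants \cite{DFMS21}. By (1) and (4), all of them
are reached from the same irreducible representation.
\end{remark}

\section{Holst term}\label{s:holst}
Let $\bbK=\bbC$. A Holst term with real Barbero--Immirzi parameter $\gamma\ne0$
adds the rotation component of $\varphi$ to the Lorentz charge \cite{FGP20}. Up
to the sign convention for $\gamma$, the charge becomes
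\[
J_\varphi=\int_\Gamma\rho\,\re\big((1-i/\gamma)\tr(\Theta\varphi)\big).
\]

\begin{corollary}
A character with density $(1-i/\gamma)A\rho_0/\hbar$ exists if and only if
$2A/(\hbar\gamma)$ is an integer. For these values of $A$, Theorem~\ref{t:main}
holds with this character and the modified charges.
\end{corollary}

\begin{proof}
As $\Gamma$ is connected, the kernel of $\beta\mapsto e^\beta$ is $2\pi i\mathbb
Z$. So \eqref{e:char} is well defined if and only if
$\exp(4\pi iA/(\hbar\gamma))=1$. It then defines a continuous character of an
open subgroup of the abelian group $C^0(\Gamma,\bbC^\times)$, and any such
character extends to the whole group. Section~\ref{s:principal} allows complex
densities, so the proof of Theorem~\ref{t:main} applies unchanged.
\end{proof}

The total area now takes the values $\hbar|\gamma|j$ with
$j\in\{\frac12,1,\frac32,\dots\}$. The area of a subsurface with nonempty
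boundary still has absolutely continuous spectrum.

\appendix
\section{Estimates for the random products}\label{a:step}
In this appendix we prove Lemma~\ref{l:step}. Write $N=N_n$ and
$|u|_N=\max_{l\le K}N^{1-l}\|u\|_l$. We use two elementary facts about the
section $u'$ defined by
\[
\Exp(u')=\Exp(\xi')^{-1}\Exp(u)\Exp(\xi).
\]
If $|u|_N$, $|\xi|_N$ and $|\xi'|_N$ are small enough, then $u'$ exists and, with
constants independent of $N$,
\begin{align}
|u'|_N&\le C\big(|u|_N+|\xi|_N+|\xi'|_N\big),\label{e:high}\\
\|u'\|_0&\le C\big(\|\xi'-\xi-u\|_0+\|u\|_1\|\xi\|_0\big).\label{e:low}
\end{align}
For currents, they follow from the Leibniz rule and from
$e^ue^\xi=e^{u+\xi}+O(|u||\xi|)$. For vector fields, $|\cdot|_N$ is the $C^K$
norm of the metric rescaled by $N^2$. These metrics have uniformly bounded
geometry, so \eqref{e:high} is the usual bound for compositions and inverses near
the identity. Estimate \eqref{e:low} holds because $\Exp(u)\Exp(\xi)$ is within
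$C\|u\|_1\|\xi\|_0$ of $\Exp(u+\xi)$, and $\Exp(\xi')^{-1}$ is uniformly
Lipschitz.

\begin{proof}[Proof of Lemma~\ref{l:step}]
Take $\xi=\xi_n$ and $\xi'=\xi_n+W_np_nW_n^{-1}u$. By \eqref{e:smoothing} and
\eqref{e:xi}, both $|\xi|_N$ and $|\xi'|_N$ are at most $2N^{6-s}$. By
interpolation, $|u|_N\le C\max(N^{3-s},N^{1-K/6})$. So \eqref{e:high} applies and
gives $\|u'\|_K\le N^K$.

Next, $\xi'-\xi-u=-W_n(1-p_n)W_n^{-1}u$ has $C^0$ norm at most
$N^{3-K/6}=N^{3-2s}$. Hence \eqref{e:low} gives $\|u'\|_0\le CN^{7-2s}$.
Interpolating again,
\[
\|u'\|_1\le C\|u'\|_0^{1-1/K}\|u'\|_K^{1/K}\le N^{9-2s}\le N^{-3(s+1)/2}
=N_{n+1}^{-s-1},
\]
where the last inequality holds because $s\ge21$.
\end{proof}

\section{Analysis of the test currents}\label{a:test}

\begin{proof}[Proof of Lemma~\ref{l:test}]
Since $h_n\to1$ uniformly, the weak limit commutes with all bounded continuous
functions on $Z$. It is thus the multiplication by a function $w$. We have
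$0\le w\le1$ because the $\pi_1(h_n)$ are unitary and preserve positivity. The
phase relating $\pi_\chi(h_n)$ to $\pi_1(h_n)$ tends to $1$ almost everywhere
(Section~\ref{s:induced}), so the limit is the same for all $\chi$.

\emph{Reduction to estimates on laws.} For an event $\mathcal E$, put
$\mu_{\mathcal E}(B)=\Pr(\mathcal E\cap\{z\in B\})$. Evaluating the weak limit on
the vector $(\dd\mu_{\mathcal E}/\dd\mu)^{1/2}$, we get
\[
\Ex[w(z)\mathbf 1_{\mathcal E}]=\lim_n\Lambda_n,\qquad
\Lambda_n=\int\sqrt{\dd\mu_{\mathcal E}\,\dd(h_n\mu_{\mathcal E})}.
\]
For every Borel set $B$, the inequality $\sqrt{ab}\ge\min(a,b)$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{e:affinity}
\Pr(\mathcal E)-d(h_n\mu_{\mathcal E},\mu_{\mathcal E})\le\Lambda_n\le
\sqrt{\Pr(\mathcal E)}\Big(\sqrt{\mu_{\mathcal E}(Z\setminus B)}
+\sqrt{h_n\mu_{\mathcal E}(B)}\Big).
\end{equation}
Let $\calF_n$ be generated by $h_0$, $M$, $c_n$ and the $\omega_l$ with $l<n$.
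Then $G_n$ is $\calF_n$-measurable, while $\calF_n$, $\Xi_n$ and $\zeta_n$ are
independent. The event $\mathcal E$ differs from an event in $\calF_n$ by a set
of probability $o(1)$. It therefore suffices to estimate conditional laws given
$\calF_n$.

Write $N=N_n$. The terms $o(1)$ and $O(\cdot)$ below may depend on $h_0$, $M$,
$Y$ and $(\tau_n)$. This is harmless, by dominated convergence. The description
of $G_n$ and \eqref{e:xi} give
\begin{equation}\label{e:G}
\|G_n^{\pm1}\|_0=O(e^n),\qquad\|G_n^{\pm1}\|_1\le N^{o(1)},\qquad
\|G_n^{\pm1}\|_l\le N^{2l/3+o(1)}\quad(l\le K).
\end{equation}
Moreover $z$ is bounded in $C^1$, and $\psi_n$ is supported within
$O(N^{-5/6})$ of $x$. So on the support of $\psi_n$ we can replace $G_n$, $W_n$
and $z$ by their values at $x$, with errors $N^{-5/6+o(1)}$. Replacing $z(x)$ by
$G_n(x)z_0(x)$ changes $R_n$ by $o(1)$, so we may treat $R_n$ as
$\calF_n$-measurable.

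\emph{Lower bound.} We have $h_nG_n=G_n\Exp(u)$ with
$u=\tau_n\lambda_n\eps_n\psi_n\Ad(G_n^{-1})Y$. By \eqref{e:G},
$\|u\|_l\le N^{1-s+5l/6}$ for $l\le K$. Lemma~\ref{l:step} gives
\[
h_nz=G_n\Exp(\xi_n+\eps_nW_n\eta)\Exp(u')\zeta_n,\qquad u'\in\calU_n.
\]
The shift $\eta$ is $\calF_n$-measurable, and $u'$ depends only on $\calF_n$ and
$\Xi_n$. By Proposition~\ref{p:tv}, dropping $\Exp(u')$ changes the conditional
law by at most $\delta_n$. By \eqref{e:xi}, dropping the shift then changes it by
at most $\|\eta\|_{L^2}+N^{-1}$. Since $\lambda_n\|\psi_n\|_{L^2}\le C$,
\[
\|\eta\|_{L^2}\le C\tau_n\big|W_n(x)^{-1}\Ad(G_n(x)^{-1})Y\big|+o(1).
\]
The $\frb$ component of $\Ad(G_n(x)^{-1})Y$ contributes
$O(e^{n^2-2n^2+2n})=o(1)$. The norm of its $\frb^\perp$ component is comparable
to the length of the vector it defines at $z_0(x)$, which is
$a_n^{-1}|Y\cdot G_n(x)z_0(x)|$. Hence $\|\eta\|_{L^2}\le CR_n+o(1)$, and
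\[
\limsup_n d(h_n\mu_{\mathcal E},\mu_{\mathcal E})\le
\Ex[\min(1,CR)\mathbf 1_{\mathcal E}].
\]
As $\mathcal E$ is arbitrary, \eqref{e:affinity} gives $w(z)\ge1-CR$.

\emph{Upper bound.} Let $F$ be a smooth isometric embedding of $\bbP$ into a
Euclidean space, and let $\dd\kappa$ be the Lebesgue measure of the chart. For
$z'\in Z$ put
\[
\ell_n(z')=\lambda_n\eps_n^{-1}\int\psi_nF(z')\,\dd\kappa,
\]
and let $B_n$ be the set of those $z'$ with
$|\ell_n(z')|<\frac12\tau_n|Y\cdot z'(x)|$. Since
$\int\psi_n^2\,\dd\kappa=\lambda_n^{-2}$, Taylor's formula gives
\begin{equation}\label{e:signal}
|\ell_n(h_nz)-\ell_n(z)|=\tau_n|Y\cdot z(x)|+O(N^{-1/2}).
\end{equation}

We now estimate $\ell_n(z)$. By \eqref{e:xi}, we have $\|\xi_n\|_0\le N^{-25}$,
and $\zeta_n$ is within $O(N^{-37})$ of $z_0$. Hence
\[
F(z)=F(G_nz_0)+D_n\xi_n+O(N^{-36}),\qquad
D_nY'=\dd F\big(\dd G_n(Y'\cdot z_0)\big),
\]
where $\dd G_n$ is the differential of the action on $\bbP$. By the vanishing
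moments of $\psi$ and \eqref{e:G}, the first term contributes at most
$N^{s-K/6+o(1)}$ to $\ell_n(z)$. The last term contributes $O(N^{-6})$. The map
$D_n$ vanishes on $\frb$, so on the support of $\psi_n$
\[
|D_nW_n|\le C\varsigma_n,\qquad\varsigma_n=a_ne^{n^2v_n(x)}.
\]
Here $\varsigma_n^{\pm1}\le N^{o(1)}$, so all the errors above are
$o(\varsigma_n)$. Outside the truncation event, the middle term contributes a
linear function of $\Xi_n$ with conditional variance at most $C\varsigma_n^2$.

Fix $r>0$ and suppose that $R_n>r$. Since $\tau_n|Y\cdot z(x)|=R_n\varsigma_n$,
Chebyshev's inequality gives
\[
|\ell_n(z)|<\tfrac13\tau_n|Y\cdot z(x)|
\]
outside an event of conditional probability $C/r^2+o(1)$. In that case $z\in B_n$.
For large $n$ we also have $h_nz\notin B_n$, by \eqref{e:signal} and because
$h_n$ moves $z(x)$ by $O(N^{-1})$. Taking $B=B_n$ in \eqref{e:affinity}, we obtain
\[
\Ex[w(z)\mathbf 1_{\mathcal E}]\le\frac Cr\Pr(\mathcal E)
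\qquad\text{for every }\mathcal E\subset\{R>r\}.
\]
Letting $r$ run through the positive rationals gives $w(z)\le C/R$.
\end{proof}

\end{document}
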